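\documentclass[10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{intromain}{Theorem~\ref{thmmain}}
\newtheorem*{introres}{Theorem~\ref{thmres}}
\newtheorem*{introsc}{Theorem~\ref{thmsc}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Graphs}{\mathsf{Graphs}}
\newcommand{\Forests}{\mathsf{Forests}}
\newcommand{\Hbdy}{\mathsf{Hbdy}}
\newcommand{\framed}{\mathsf{f}E_2}
\newcommand{\Lexf}{\mathsf{Lex}^{\mathsf f}}
\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\id}{\operatorname{id}}
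\newcommand{\tot}{{\textstyle\int}}

\title{\Large The Classification of Ansular Functors\\ via Surgery and Fragmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
M\"uller and Woike proved that ansular functors, i.e.\ modular algebras over the handlebody operad, with values in any symmetric monoidal bicategory are equivalent to self-dual balanced braided algebras. Their passage from genus zero to arbitrary genus uses Giansiracusa's computation of a derived modular envelope and a dihedral homology calculation for the solid torus. We replace both by a single statement: the category of all ways to glue a given handlebody from balls is simply connected. We prove this from scratch, for all handlebodies at once, with one surgery move and one cut-off function.
\end{abstract}

\tableofcontents

\section{Introduction and summary}

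In this article, we give a short proof of the classification of ansular functors due to M\"uller and Woike \cite{mwansular}. Informally, an ansular functor attaches a representation of the mapping class group to each three-dimensional handlebody with marked disks in its boundary, consistently with gluing along these disks. Formally, it is a modular algebra over the handlebody operad $\Hbdy$, with values in a symmetric monoidal bicategory $\cat M$.

\begin{intromain}[Classification of ansular functors \cite{mwansular}]
For every symmetric monoidal bicategory $\cat M$, genus zero restriction is an equivalence from the 2-groupoid of $\cat M$-valued ansular functors to the 2-groupoid of self-dual balanced braided algebras in $\cat M$.
\end{intromain}

The genus zero part of $\Hbdy$ is the cyclic framed $E_2$-operad $\framed$. Its cyclic algebras had been identified with self-dual balanced braided algebras in the earlier article \cite{cyclic}. That result involves no handlebody of positive genus, and we quote it just as \cite{mwansular} does (Theorem~\ref{thmgenuszero}). What has to be proved is the following.

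\begin{introres}
Genus zero restriction is an equivalence from the 2-groupoid of ansular functors in $\cat M$ to the 2-groupoid of cyclic framed $E_2$-algebras in $\cat M$.
\end{introres}

\subparagraph{The original proof.}
The proof in \cite{mwansular}, which is the only one we know of, starts from Giansiracusa's Theorem \cite{giansiracusa} comparing the derived modular envelope of $\framed$ with $\Hbdy$. That theorem rests on the contractibility of the disk complex \cite{mccullough} and on a fiberwise comparison over a space of graphs. It omits balls with fewer than two marked disks, and it fails for the unmarked solid torus. M\"uller and Woike add the missing balls by a cofinality argument. They identify the torus component of the envelope with a dihedral homology, which is computed in \cite{mwdiff}. Finally, they determine the algebras over the localized envelope. We use none of these results.

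\subparagraph{The strategy for the new proof.}
Let $\cat H$ be the category whose objects are possibly disconnected handlebodies and whose morphisms are isotopy classes of gluing maps. Let $i:\cat H_0\to\cat H$ be the inclusion of the disjoint unions of balls. An object of the comma category $i/H$ is a way of gluing $H$ from balls.

\begin{introsc}
For every $H\in\cat H$, the category $i/H$ is simply connected.
\end{introsc}

The idea is to cut $H$ along \emph{actual} disks rather than isotopy classes of disks, allowing inessential and parallel ones. The systems of such disks that cut $H$ into balls form a discrete poset. A surgery shows that this poset is contractible, and no minimal position is needed for that. The only further loops in $i/H$ come from diffeomorphisms isotopic to the identity. A cut-off function breaks an isotopy into isotopies that each avoid some disk system, and those contribute nothing. No stabilizer has to be computed, and no handlebody is exceptional. Theorem~\ref{thmres} then follows from a lifting lemma for ordinary categories.

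Beyond the genus zero theorem, the proof uses only elementary differential topology and the Grothendieck construction. It does not recover the results of \cite{giansiracusa,mwansular} on the higher homotopy groups of the modular envelope, which the classification does not need.

\subparagraph{Relation to earlier work.}
Disk systems that cut a handlebody into balls are already the geometric basis of \cite{giansiracusa}. The surgery is of the kind used by McCullough \cite{mccullough} for disks and by Hatcher \cite{hatcher} for spheres. It has been applied to submanifolds not taken up to isotopy by Nariman \cite{nariman} and by Boyd, Bregman and Steinebrunner \cite[Proposition~3.4]{bbs}. Fragmentation of isotopies is classical \cite{palissmale}, and Morrison and Walker \cite{blob} combine it with posets of ball decompositions. The non-monoidal part of Lemma~\ref{lemlift} is a version of Street's orthogonality between ultimate functors and groupoid fibrations \cite{street}; for the set-valued analogue in operad theory, see \cite{bk}. Our contribution is Theorem~\ref{thmsc} as a substitute for the envelope computation, together with its direct proof. We prove the versions of these lemmas that we need.

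\section{Ansular functors}\label{secdef}

We work in the framework of \cite[Section~2]{cyclic}, which builds on \cite{gkmod,costello}.

\subparagraph{Operads and their total categories.}
The objects of the symmetric monoidal category $\Graphs$ are finite disjoint unions of corollas. A morphism $T\to T'$ is a graph obtained by joining some legs of $T$ in pairs, together with an identification of $T'$ with the result of contracting the new edges. In the subcategory $\Forests$, all corollas have at least one leg and all graphs are forests.\footnote{This is the convention of \cite{cyclic}. In \cite{mwansular}, corollas without legs are also admitted in $\Forests$. For that convention, delete the requirement below that balls carry at least one marked disk; the proofs are unchanged.} A \emph{modular operad} is a symmetric monoidal pseudofunctor from $\Graphs$ to groupoids, and a \emph{cyclic operad} is one from $\Forests$ to groupoids. We write $\Hom(\cat O,\cat P)$ for the groupoid of symmetric monoidal transformations and monoidal modifications. Operadic identities are not part of this notation and are treated separately.

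The Grothendieck construction $\tot\cat P$ of a modular operad has as objects the pairs $(T,x)$ with $x\in\cat P(T)$. A morphism $(T,x)\to(T',x')$ consists of a graph $\Gamma:T\to T'$ and an isomorphism $\cat P(\Gamma)x\to x'$. This is a symmetric monoidal category, and the projection $p:\tot\cat P\to\Graphs$ is strict symmetric monoidal. It is also an \emph{opfibration in groupoids}, which means:
\begin{enumerate}[label=(F\arabic*)]
\item Every morphism starting at $p(x)$ lifts to a morphism starting at $x$.
\item Given $f:x\to y$, $g:x\to z$ and $b:p(y)\to p(z)$ with $b\circ p(f)=p(g)$, there is a unique $h:y\to z$ over $b$ with $h\circ f=g$.
\end{enumerate}
A morphism is \emph{vertical} if it lies over an identity. Vertical morphisms are invertible.

For categories $\cat D$ and $\cat E$ over a base $\cat B$, let $\Fun_{\cat B}(\cat D,\cat E)$ be the category of functors over $\cat B$ and vertical natural transformations. Let $\Fun^\otimes_{\cat B}(\cat D,\cat E)$ be its symmetric monoidal version, in which the monoidal constraints are vertical as well. The monoidal Grothendieck construction \cite[Section~3]{mv} gives an equivalence
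\begin{equation}\label{eqngroth}
\Hom(\cat O,\cat P)\simeq\Fun^\otimes_{\Graphs}(\tot\cat O,\tot\cat P)\ ,
\end{equation}
compatible with restriction in $\cat O$. The same formula describes the maps from a cyclic operad $\cat O$ to $\cat P|_{\Forests}$.

\subparagraph{The handlebody operad.}
For a corolla $T$, the objects of $\Hbdy(T)$ are compact connected oriented three-dimensional handlebodies with disjoint parametrized \emph{marked disks} in the boundary, one for each leg of $T$. The morphisms are isotopy classes of diffeomorphisms preserving the orientation and the parametrizations. A graph acts by gluing marked disks. The balls with at least one marked disk form a cyclic operad. As in \cite{mwansular}, this is our model for $\framed$.

To make gluing strictly defined, we put corners along the boundary circles of the marked disks, and we include in each parametrization the germ of a collar $\mathbb D^2\times[0,\infty)\to H$. Two collars are glued by means of $\rho(z,t)=(\bar z,-t)$. Diffeomorphisms preserve the germs, and isotopies are stationary near the marked disks. By uniqueness of collars, this does not affect the mapping class groups. We write $G(H)$ for the abstract group of diffeomorphisms of $H$ that are isotopic to the identity in this sense.

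The objects of $\cat H:=\tot\Hbdy$ are finite disjoint unions of handlebodies. A \emph{gluing map} $H\to H'$ is a map that glues some pairs of marked disks of $H$ and identifies the result diffeomorphically with $H'$, respecting orientations and the collars of the remaining marked disks. By definition:
\begin{quote}
The morphisms $H\to H'$ in $\cat H$ are the gluing maps, where $f$ is identified with $\varphi\circ f$ for all $\varphi\in G(H')$.
\end{quote}
The category $\cat H_0:=\tot\framed$ consists of the disjoint unions of balls with at least one marked disk each. Its inclusion $i:\cat H_0\to\cat H$ is full, because gluing along a graph with a cycle creates genus.

\subparagraph{Algebras.}
Let $X\in\cat M$ carry a non-degenerate symmetric pairing $\kappa:X\otimes X\to I$. The modular operad $\End^X_\kappa$ sends a corolla with $n$ legs to the groupoid of 1-morphisms $X^{\otimes n}\to I$ and invertible 2-morphisms. Graphs act by inserting the copairing. (Discarding the non-invertible 2-morphisms loses nothing, since $\Hbdy$ is groupoid-valued.)

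Both $\Hbdy$ and $\End_\kappa^X$ have an operadic identity $1$ with two legs, namely the solid cylinder and $\kappa$. It is a homotopy fixed point for the exchange of the legs. For each object $x$ of the total category and each leg $\ell$ of $x$, there is a unitor $\lambda_{x,\ell}:x\otimes 1\to x$ over the graph that attaches $1$ at $\ell$. In $\Hbdy$ it absorbs the cylinder into a collar, and in $\End^X_\kappa$ it is the zigzag isomorphism. In both cases it is natural for morphisms $x\to x'$ that leave $\ell$ unglued.

For $\cat O=\Hbdy$ or $\cat O=\framed$, the modular or cyclic $\cat O$-algebras form a 2-groupoid \cite[Section~2.4]{cyclic}, described as follows.
\begin{itemize}
\item An object consists of $(X,\kappa)$, a map $A\in\Hom(\cat O,\End^X_\kappa)$, and an isomorphism of homotopy fixed points $\eta:A(1)\cong\kappa$ that respects the unitors. Suppressing the monoidal constraint of $A$, the last condition reads
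\begin{equation}\label{eqnunit}
A(\lambda_{H,\ell})=\lambda_{A(H),\ell}\circ(\id\otimes\eta)\ .
\end{equation}
\item A 1-morphism consists of an equivalence $F:X\to X'$ respecting the symmetric pairings up to a given 2-isomorphism $F_\kappa$, and an isomorphism $\sigma:A\cong F^*A'$ in $\Hom(\cat O,\End^X_\kappa)$ whose component at $1$ induces $F_\kappa$. Here $F^*:\End^{X'}_{\kappa'}\to\End^X_\kappa$ is the map of modular operads given by precomposition with $F$.
\item A 2-morphism $(F,\sigma)\to(\widetilde F,\widetilde\sigma)$ is a 2-isomorphism $\xi:F\to\widetilde F$ that respects the pairings and satisfies $\xi^*\circ\sigma=\widetilde\sigma$, where $\xi^*:F^*A'\cong\widetilde F^*A'$ is induced by $\xi$.
\end{itemize}

\begin{definition}[\cite{mwansular}]
An \emph{ansular functor} in $\cat M$ is a modular $\Hbdy$-algebra in $\cat M$.
\end{definition}

\section{Disk systems and fragmentation}\label{secdisks}

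Fix $H\in\cat H$. By a \emph{disk} in $H$ we mean a neatly embedded disk that misses the marked disks, together with the germ of an oriented bicollar $\mathbb D^2\times\mathbb R\to H$, taken up to $\rho$. Cutting along a disk thus produces two marked disks, its \emph{sides}. Disks may be inessential, and they are not taken up to isotopy.

\begin{definition}
A \emph{system} in $H$ is a finite set $S$ of pairwise disjoint disks such that the manifold $H_S$ obtained by cutting along $S$ lies in $\cat H_0$. We write $P(H)$ for the set of systems, ordered by inclusion.
\end{definition}

Systems exist by the definition of a handlebody. A disk cuts a ball into two balls by Alexander's Theorem, so adding disjoint disks to a system gives a system.

\begin{lemma}\label{lemsurgery}
The poset $P(H)$ is contractible.
\end{lemma}

\begin{proof}
It suffices to show that the inclusion of each finite subposet $K\subset P(H)$ is null-homotopic. Recall that order-preserving maps $f,g$ with $f\le g$ are homotopic.

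Let $\cat D$ be the finite set of disks occurring in members of $K$. These may intersect one another arbitrarily. By general position, there is a system $E$ transverse to each disk in $\cat D$, also along $\partial H$. We keep $E$ fixed and use induction on
\[ n=\sum_{D\in\cat D}|\pi_0(D\cap E)|\ . \]
If $n=0$, then $S\subset S\cup E\supset E$ for $S\in K$ is a null-homotopy.

Let $n>0$. Each component of each $D\cap E$ is a circle or an arc in a disk of $E$. A circle bounds one subdisk there, and an arc cuts off two. Among all these subdisks, for all $D\in\cat D$, choose one that is minimal under inclusion. Call it $\Delta$, and let it be cut off by the component $\alpha$ of $D\cap E$. Any component that is disjoint from $\alpha$ and meets $\Delta$ would lie inside $\Delta$ and cut off a smaller subdisk. Hence $\Delta\cap D=\alpha$, and $\Delta$ misses every disk of $\cat D$ that misses $D$.

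Push a copy of $D$ slightly to the side on which $\Delta$ lies, and compress it along $\Delta$. That is, remove a thin neighborhood of the copy of $\alpha$ and insert two parallel copies of $\Delta$. If $\alpha$ is an arc, this gives two disks. If $\alpha$ is a circle, it gives a disk and a sphere, and we discard the sphere. Let $N$ be the set of the one or two new disks, with arbitrary bicollars. If the construction is done close enough to $D\cup\Delta$, then:
\begin{enumerate}[label=(\alph*)]
\item The disks of $N$ miss $D$ and every disk of $\cat D$ that misses $D$.
\item They are transverse to $E$, and together they meet $E$ in fewer components than $D$ does. Indeed, the copies of $\Delta$ miss $E$, and the copy of $\alpha$ has been removed.
\item The boundary circles of $D$ and of the new disks cobound a pair of pants or an annulus $Z\subset\partial H$. It misses the marked disks and every disk of $\cat D$ that misses $D$.
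\end{enumerate}

Let $S\in K$ contain $D$. By (a), $S\cup N$ is a system. By (c), the surface $Z$, one side of $D$ and one side of each new disk form a closed surface in $\partial H_{S\cup N}$. This must be the entire boundary of one of the balls, so the other side of $D$ lies on a different ball. Regluing along $D$ merges these two balls into one ball, which has a side of a new disk as a marked disk. Thus $(S\cup N)\setminus\{D\}$ is a system.

We therefore have order-preserving maps $f,g:K\to P(H)$ given by
\[ f(S)=\begin{cases}S\cup N&\text{if }D\in S\ ,\\ S&\text{otherwise}\ ,\end{cases}\qquad g(S)=f(S)\setminus\{D\}\ . \]
Since $S\subset f(S)\supset g(S)$, the inclusion of $K$ is homotopic to $g$. The disks occurring in $g(K)$ belong to $(\cat D\setminus\{D\})\cup N$. By (b) and induction, the inclusion of $g(K)$ is null-homotopic, and hence so is $g$.
\end{proof}

For a system $S$, let $G_S\subset G(H)$ be the subgroup of diffeomorphisms joined to the identity by an isotopy that is also stationary near $S$.

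\begin{lemma}\label{lemfrag}
The subgroups $G_S$ generate $G(H)$.
\end{lemma}

\begin{proof}
Take a system $S_0$ and a disjoint parallel copy $S_1$ of it. Choose a smooth function $\chi:H\to[0,1]$ that is $0$ near $S_0$ and $1$ near $S_1$.

Let $(\varphi_t)_{t\in[0,1]}$ be an isotopy starting at the identity, and let $V_t$ be its time-dependent vector field. This field is tangent to $\partial H$ and vanishes near the marked disks. For $a\in[0,1]$, let $\psi_t=\varphi_t\varphi_a^{-1}$ and $\beta_t$ be the flows of $V_t$ and of $\chi V_t$, started at time $a$. Then $\beta_t$ is stationary near $S_0$.

By compactness, there are a neighborhood $U$ of $S_1$ and an $\varepsilon>0$, both independent of $a$, such that $\psi_t(U)\subset\chi^{-1}(1)$ for $a\le t\le a+\varepsilon$. For these $t$ the two flows agree on $U$, so $\beta_t^{-1}\psi_t$ is stationary on $U$. Hence
\[ \varphi_t\varphi_a^{-1}=\beta_t\circ(\beta_t^{-1}\psi_t)\in G_{S_0}\,G_{S_1}\ . \]
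Now subdivide $[0,1]$ into intervals of length at most $\varepsilon$.
\end{proof}

A category is \emph{simply connected} if its nerve is connected and has trivial fundamental group. Equivalently, it is non-empty and every functor from it to a groupoid is isomorphic to a constant one.

\begin{theorem}\label{thmsc}
For every $H\in\cat H$, the category $i/H$ is simply connected.
\end{theorem}

\begin{proof}
A system $S$ gives an object $c(S)=(f_S:H_S\to H)$ of $i/H$, where $f_S$ reglues the cuts. There are two kinds of morphisms between these objects.
\begin{itemize}
\item For $S'\subset S$, regluing along $S\setminus S'$ gives $r_{S,S'}:c(S)\to c(S')$. This makes $c$ a functor $P(H)^{\mathrm{opp}}\to i/H$.
\item For $\varphi\in G(H)$, cutting $\varphi$ open gives a diffeomorphism $\varphi_S:H_S\to H_{\varphi S}$. It is a morphism $c(S)\to c(\varphi S)$, because $f_{\varphi S}\,\varphi_S=\varphi f_S$ equals $f_S$ in $\cat H$.
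\end{itemize}
The maps $\varphi_S$ commute with regluing, and $(\varphi\psi)_S=\varphi_{\psi S}\,\psi_S$. If $\varphi\in G_S$, then $\varphi S=S$ and $\varphi_S\in G(H_S)$, so $\varphi_S$ is the identity of $c(S)$.

Every object $f:B\to H$ of $i/H$ is isomorphic to some $c(S)$: take for $S$ the images of the marked disks that $f$ glues. Moreover, every morphism $u:c(S)\to c(S')$ has the form
\begin{equation}\label{eqnfactor}
u=r_{\varphi S,S'}\circ\varphi_S\qquad\text{with }\varphi\in G(H)\text{ and }S'\subset\varphi S\ .
\end{equation}
To see this, represent $u$ by a gluing map. Then $f_{S'}u=\varphi f_S$ as maps, for some $\varphi\in G(H)$. Comparing the disks along which the two sides glue shows $S'\subset\varphi S$. The two sides of \eqref{eqnfactor} have the same composite with $f_{S'}$. So they agree away from the cuts, and by continuity everywhere.

Now let $\Phi$ be a functor from $i/H$ to a groupoid. By Lemma~\ref{lemsurgery}, there are an object $x$ and isomorphisms $t_S:\Phi c(S)\to x$ with $t_{S'}\,\Phi(r_{S,S'})=t_S$. For $\varphi\in G(H)$, put
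\[ h(\varphi)=t_{\varphi S}\,\Phi(\varphi_S)\,t_S^{-1}\in\operatorname{Aut}(x)\ . \]
This does not depend on $S$, since the $\varphi_S$ commute with regluing and $P(H)$ is connected. The formula for $(\varphi\psi)_S$ then shows that $h$ is a homomorphism. Computing $h$ with the system $S$ shows that it is trivial on $G_S$. By Lemma~\ref{lemfrag}, $h$ is trivial.

For any $u:c(S)\to c(S')$, the factorization \eqref{eqnfactor} now gives
\[ t_{S'}\,\Phi(u)=t_{\varphi S}\,\Phi(\varphi_S)=t_S\ . \]
So $\Phi$ is isomorphic to a constant functor on the full subcategory of the $c(S)$, which is non-empty and equivalent to $i/H$.
\end{proof}

\section{The extension theorem for maps of operads}\label{secext}

The rest of the argument is formal.

\begin{lemma}\label{lemlift}
Let $p:\cat E\to\cat B$ be an opfibration in groupoids and $q:\cat D\to\cat B$ a functor. Let $j:\cat C\to\cat D$ be a functor such that $j/d$ is simply connected for all $d\in\cat D$.
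\begin{enumerate}[label=(\roman*)]
\item The restriction $\Fun_{\cat B}(\cat D,\cat E)\to\Fun_{\cat B}(\cat C,\cat E)$ is an equivalence.
\item If $p$, $q$ and $j$ are strict symmetric monoidal functors, the same holds for $\Fun^\otimes_{\cat B}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) \emph{Full faithfulness.} Let $A,A':\cat D\to\cat E$ be functors over $\cat B$, and let $\tau:Aj\to A'j$ be vertical. Given $f:jc\to d$, any extension of $\tau$ must satisfy
\[ \tau_d\circ Af=A'f\circ\tau_c\ . \]
By (F2), this equation has a unique vertical solution $\tau_d$. By naturality of $\tau$, the solution is unchanged along the morphisms of $j/d$, so it does not depend on $f$. Taking $f=\id$ shows that it extends $\tau$. For $g:d\to d'$, the morphisms $A'g\circ\tau_d$ and $\tau_{d'}\circ Ag$ both lie over $qg$ and have the same composite with $Af$. They agree by (F2), so the extension is natural.

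\emph{Essential surjectivity.} Let $A:\cat C\to\cat E$ be a functor over $\cat B$, and let $d\in\cat D$. For each $f:jc\to d$, lift $qf$ to a morphism starting at $Ac$. By (F2), the targets of these lifts form a functor from $j/d$ to the fiber of $p$ over $qd$. The fiber is a groupoid, so this functor is isomorphic to a constant one. We thus obtain an object $\widehat Ad$ over $qd$ and morphisms
\[ e_f:Ac\to\widehat Ad\ \text{ over }qf\ ,\qquad\text{with}\quad e_{f\circ ju}=e_f\circ Au\ \text{ for all }u:c'\to c\ . \]
For $g:d\to d'$, let $\widehat Ag$ be the unique morphism over $qg$ with $\widehat Ag\circ e_f=e_{gf}$. It does not depend on $f$, because $j/d$ is connected. By uniqueness, $\widehat A$ is a functor. The morphisms $e_{\id}$ form a vertical isomorphism $A\cong\widehat Aj$.

(ii) The comma categories of $j^{\times n}:\cat C^n\to\cat D^n$ are products of those of $j$. Hence (i) applies to $j^{\times n}$, for any functor $\cat D^n\to\cat B$.

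Given a symmetric monoidal $A$, choose $\widehat A$ as in (i) and transport the monoidal structure of $A$ to $\widehat Aj$. This provides the unit constraint of $\widehat A$. By (i) for $n=2$, the tensor constraint extends uniquely to a vertical isomorphism $\widehat Ad\otimes\widehat Ad'\cong\widehat A(d\otimes d')$.

Each axiom of a symmetric monoidal functor equates two natural isomorphisms between functors on $\cat D^n$, with $n\le3$, that have the same image in $\cat B$. Their quotient is a vertical natural automorphism that restricts to the identity on $\cat C^n$. By (i), it is the identity. For the same reason, the unique extension of a monoidal transformation is monoidal.
\end{proof}

\begin{theorem}\label{thmext}
For every modular operad $\cat P$, restriction is an equivalence of groupoids
\[ \Hom(\Hbdy,\cat P)\longrightarrow\Hom(\framed,\cat P|_{\Forests})\ . \]
\end{theorem}

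\begin{proof}
By \eqref{eqngroth} and Theorem~\ref{thmsc}, this is Lemma~\ref{lemlift}\,(ii) for $i:\cat H_0\to\cat H$ and $\tot\cat P\to\Graphs$.
\end{proof}

\section{The classification of ansular functors}\label{secclass}

\begin{theorem}\label{thmres}
Genus zero restriction is an equivalence from the 2-groupoid of ansular functors in $\cat M$ to the 2-groupoid of cyclic framed $E_2$-algebras in $\cat M$.
\end{theorem}

\begin{proof}
Restriction does not change the data $(X,\kappa)$, $\eta$, $(F,F_\kappa)$ and $\xi$ from Section~\ref{secdef}. We apply Theorem~\ref{thmext} with $\cat P=\End_\kappa^X$ to the remaining data.

\emph{Objects.} Let $(X,\kappa,A,\eta)$ be a cyclic $\framed$-algebra. There is a map $\widehat A\in\Hom(\Hbdy,\End^X_\kappa)$ with $\widehat Ai\cong A$. We transport $\eta$ along this isomorphism, and it remains to check \eqref{eqnunit} for $\widehat A$.

Given $H$ and a marked disk $\ell$ of $H$, denote the two sides of \eqref{eqnunit} by $L_H$ and $R_H$. Choose $f:B\to H$ with $B\in\cat H_0$. Then $\ell$ is a marked disk of $B$ that $f$ leaves unglued, and $L_B=R_B$ because $A$ satisfies \eqref{eqnunit}. Naturality of the unitors gives
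\[ L_H\circ(\widehat Af\otimes\id)=\widehat Af\circ L_B=\widehat Af\circ R_B=R_H\circ(\widehat Af\otimes\id)\ . \]
As $L_H$ and $R_H$ lie over the same graph, (F2) gives $L_H=R_H$. So $\widehat A$ is an ansular functor whose restriction is equivalent to the given algebra.

\emph{1-morphisms.} Let $A$ and $A'$ be ansular functors, and let $(F,F_\kappa,\sigma)$ be a 1-morphism between their restrictions. By full faithfulness in Theorem~\ref{thmext}, $\sigma$ extends uniquely to an isomorphism $A\cong F^*A'$. The condition relating it to $F_\kappa$ involves only the solid cylinder, so it still holds.

\emph{2-morphisms.} The condition $\xi^*\circ\sigma=\widetilde\sigma$ is an equation between morphisms in $\Hom(\Hbdy,\End_\kappa^X)$. By faithfulness, it holds if and only if it holds after restriction.

Thus restriction is essentially surjective on objects and an equivalence on all morphism groupoids.
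\end{proof}

\begin{remark}
The inverse is explicit. Let $S$ be any system in $H$, and let $\Gamma_S$ be its dual graph. The morphism $e_{f_S}$ from the proof of Lemma~\ref{lemlift} amounts to an isomorphism
\[ \End^X_\kappa(\Gamma_S)\big(A(H_S)\big)\cong\widehat A(H)\ . \]
So one evaluates $A$ on the balls and inserts a copairing at each cut. This is the \emph{modular extension} of \cite{cyclic,mwansular}.
\end{remark}

We now recall the description of the genus zero part.

\begin{definition}[\cite{cyclic}]
A \emph{self-dual balanced braided algebra} in $\cat M$ is an object $X$ with the following data.
\begin{itemize}
\item A product $\mu:X\otimes X\to X$ and a unit $u:I\to X$, with coherent associativity and unit constraints.
\item A braiding $c:\mu\cong\mu^{\mathrm{opp}}$ satisfying the hexagon axioms.
\item An automorphism $\theta$ of $\id_X$ with $\theta\circ\mu=c^2\circ\mu(\theta\otimes\theta)$ and $\theta\circ u=\id_u$.
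\item A 1-morphism $\kappa:X\otimes X\to I$ that makes $X$ its own dual in the homotopy category of $\cat M$ and satisfies $\kappa(\theta\otimes\id_X)=\kappa(\id_X\otimes\theta)$.
\item An isomorphism $\gamma:\kappa(u\otimes\mu)\cong\kappa$ for which the induced isomorphism $\kappa(u\otimes\mu(u,-))\cong\kappa(u,-)$ is the one given by the unit constraint.
\end{itemize}
\end{definition}

\begin{theorem}[{\cite[Section~5]{cyclic}}]\label{thmgenuszero}
In every symmetric monoidal bicategory, cyclic framed $E_2$-algebras are equivalent to self-dual balanced braided algebras.
\end{theorem}

\begin{theorem}[Classification of ansular functors]\label{thmmain}
For every symmetric monoidal bicategory $\cat M$, genus zero restriction is an equivalence from the 2-groupoid of $\cat M$-valued ansular functors to the 2-groupoid of self-dual balanced braided algebras in $\cat M$. The modular extension is a weak inverse.
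\end{theorem}

\begin{proof}
Compose the equivalences of Theorems~\ref{thmres} and~\ref{thmgenuszero}.
\end{proof}

Finally, let $\Lexf$ be the symmetric monoidal bicategory of finite linear categories over an algebraically closed field, left exact functors and natural transformations. By \cite[Section~5]{cyclic}, cyclic framed $E_2$-algebras in $\Lexf$ are equivalent to ribbon Grothendieck-Verdier categories in $\Lexf$ in the sense of Boyarchenko and Drinfeld \cite{bd}. Theorem~\ref{thmres} therefore also gives the linear form of the result of \cite{mwansular}.

\begin{corollary}
Ansular functors in $\Lexf$ are equivalent to ribbon Grothendieck-Verdier categories in $\Lexf$. \qed
\end{corollary}

\end{document}
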